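# Spectral Shift Functions for Weighted Schatten Perturbations: Exact Orders and Optimal Weights

Claude

*Autonomous unpublished manuscript*

Van Nuland and Skripka proved that a bounded perturbation $V$ with $V(H-\mathrm i)^{-1}\in\mathcal S^n$ has a spectral shift function of order $n$. We treat all conditions of the form $(1+|H|)^{-a}V(1+|H|)^{-b}\in\mathcal S^p$. For each of them we find exactly the orders in which it guarantees a spectral shift function, and the optimal weight with which that function is integrable. We also decide whether a trace class Taylor remainder by itself implies existence of the spectral shift function. It does in orders one and two, and it does not in any higher order.

## 1 Introduction

Let $H$ be self-adjoint in a separable Hilbert space, let $V$ be bounded and self-adjoint, and put
$$R_{n,H,f}(V):=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}.$$
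A *spectral shift function of order $n$* is a real-valued $\eta_n\in L^1_{\rm loc}(\mathbb R)$ such that
$$R_{n,H,f}(V)\in\mathcal S^1\qquad\text{and}\qquad \operatorname{Tr}R_{n,H,f}(V)=\int_{\mathbb R}f^{(n)}(x)\eta_n(x)\,dx\tag{1.1}$$
for all $f\in C_c^\infty(\mathbb R)$. If it exists, it is unique modulo polynomials of degree less than $n$.

The main theorem on spectral shift in van Nuland's thesis [12, Theorem 2.3.1], obtained with Skripka [13], provides such a function when $V(H-\mathrm i)^{-1}\in\mathcal S^n$. That function is integrable against $(1+|x|)^{-n-\epsilon}$ for every $\epsilon>0$. We say that $(H,V)$ is *of class $(a,b,p)$* if
$$(1+|H|)^{-a}V(1+|H|)^{-b}\in\mathcal S^p.\tag{1.2}$$
Throughout, $0\le a\le b$, $b>0$ and $1\le p<\infty$. Assuming $a\le b$ is no restriction, as one can take adjoints. The hypothesis of [12, 13] is the class $(0,1,n)$.

**Precise formulation of the results.** Put $\kappa:=b/\max(1,a)$ and
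$$p_n(a,b):=\min\left\{n,\quad \frac{\lfloor n/2\rfloor}{a}+n-2\lfloor n/2\rfloor,\quad \frac{n+\kappa}{a+b},\quad \frac{n-1+2\kappa}{a+b}\right\},\tag{1.3}$$
where the second entry is omitted if $a=0$. Theorem 3.1 states that all pairs of class $(a,b,p)$ have a spectral shift function of order $n$ **if and only if** $p\le p_n(a,b)$. In that case one can choose
$$\eta_n\in L^1\big(\mathbb R,(1+|x|)^{-\gamma}dx\big),\qquad \gamma:=(a+b)p,$$
unless $\gamma\in\{1,\dots,n-1\}$, when a logarithmic correction is needed. The weights are optimal. The principal special cases are as follows.

| Hypothesis | Exact range of orders | Exponent $\gamma$ |
|---|---|---|
| $V(H-\mathrm i)^{-1}\in\mathcal S^p$ | $n\ge p$ | $p$ |
| $V(H-\mathrm i)^{-b}\in\mathcal S^p$ | $n\ge\max(p,\,b(p-1))$ | $bp$ |
| $(H+V-\mathrm i)^{-1}-(H-\mathrm i)^{-1}\in\mathcal S^p$ | $n\ge2\lceil p\rceil-1$ | $2p$ |

Thus the $\epsilon$ in [12, 13] can be removed. Moreover, for $n\ge2$, existence already follows from $V(H-\mathrm i)^{-n/(n-1)}\in\mathcal S^n$, and no higher power of the resolvent suffices.

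The strongest conceivable existence theorem would assume nothing beyond $R_{n,H,f}(V)\in\mathcal S^1$ for $f\in C_c^\infty$. Theorem 4.1 shows that this statement is true for $n\le2$ and false for every $n\ge3$.

**Prior results.** The case $V\in\mathcal S^n$ is due to Krein [9] for $n=1$, to Koplienko [8] for $n=2$, and to Potapov, Skripka and Sukochev [16] for $n\ge3$. Koplienko also treated the class $(0,\frac12,2)$ with $n=2$ and weight exponent $1+\epsilon$. We show that $\epsilon=0$ is impossible there.

The class $(1,1,p)$ consists of the resolvent comparable pairs in the last row of the table. For $p=1$ it goes back to Krein [10]. For integers $p\ge2$, van Nuland and Skripka [14] obtained the orders $2p-1$ and $2p$, with weight exponents $4p+2$ and $4p+3$. Theorem 3.1 lowers both exponents to $2p$ and excludes all lower orders.

Chattopadhyay, van Nuland and Pradhan [3] obtained all orders under an assumption which, for bounded $V$, amounts to the class $(0,b,1)$ with $b\in\mathbb N$. Pradhan and Skripka [17] studied the sign and the normalization by support of these functions for semibounded $H$. In order one, the endpoint weight is known for the class $(0,1,1)$ from [4, 1], and for $(0,b,1)$ with $b<1$ from Aleksandrov, Peller and Zhukov [2]. The papers [1, 2, 3, 17] allow unbounded $V$, and [1, 2] identify maximal classes of test functions. We address neither of these two matters.

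**Methods.** Iterating the change of variables formula of [12, 13, 14] reduces the remainder to products of resolvents and perturbations, to which the estimate of [16] applies. Finding the best Schatten exponents of these products is a linear program with value $p_n(a,b)$. A solution of the dual program tells us how to apply Hölder's inequality, and a solution of the primal program yields a counterexample. The endpoint weight comes from estimating at every dyadic energy scale and summing over the scales by triangular truncation.

**Notations.** We write $m:=a+b$, $p_n:=p_n(a,b)$, $D:=1+|H|$ and $\mathcal S^\infty:=\mathcal B(\mathcal H)$. The letter $C$ denotes constants that may depend on $n,a,b,p$ and on the Schatten exponents in use.

## 2 Auxiliary technical results

### 2.1 Multiple operator integrals and Schatten classes

For $A$ self-adjoint and $h\in C^k$ with $\widehat{h^{(k)}}\in L^1$, the multiple operator integral is
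$$T^A_{h^{[k]}}(X_1,\dots,X_k)=\int_{\mathbb R}\int e^{\mathrm is_0yA}X_1e^{\mathrm is_1yA}\cdots X_ke^{\mathrm is_kyA}\,ds\;\widehat{h^{(k)}}(y)\,dy.\tag{2.1}$$
Here $ds$ is the flat measure of mass $1/k!$ on the simplex $\{s_i\ge0,\ \sum s_i=1\}$. We use the following known facts. See [12, §1.2] for (F1), [16, Theorem 5.3] for (F2), and [5, 18] for (F3) and (F4).

**(F1)** If $\widehat{f^{(k)}}\in L^1$ for $k=0,\dots,n$, then $\frac{d^k}{dt^k}f(H+tV)=k!\,T^{H+tV}_{f^{[k]}}(V,\dots,V)$ for $k\le n$. Hence
$$R_{n,H,f}(V)=n\int_0^1(1-t)^{n-1}T^{H+tV}_{f^{[n]}}(V,\dots,V)\,dt.\tag{2.2}$$

**(F2)** If $q_1,\dots,q_r\in[1,\infty)$, $\sum1/q_i=1$ and $h\in C_c^\infty$, then
$$\big|\operatorname{Tr}\big(T^A_{h^{[r-1]}}(X_1,\dots,X_{r-1})X_r\big)\big|\le C\|h^{(r-1)}\|_\infty\prod_{i=1}^r\|X_i\|_{q_i}.$$

**(F3)** Suppose some factors of a product converge in classes $\mathcal S^{q_i}$, with $1/q:=\sum1/q_i\in(0,1]$, and the other factors converge strongly together with their adjoints. Then the product converges in $\mathcal S^q$.

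**(F4)** Let $(P_j)_{j\in\mathbb Z}$ be mutually orthogonal projections. For $s\in\mathbb Z$ and $1\le q<\infty$,
$$\Big\|\sum_jP_{j+s}YP_j\Big\|_q^q=\sum_j\|P_{j+s}YP_j\|_q^q\le\|Y\|_q^q.$$
For $1<q<\infty$, the triangular truncation $Y\mapsto\sum_{i<j}P_iYP_j$ is bounded on $\mathcal S^q$ by a constant depending only on $q$.

Plancherel's theorem and scaling also give
$$\|\hat h\|_1\le C\lambda^{1/2}\|h'\|_2\le C\lambda\|h'\|_\infty\qquad(h\in C^1_c(-\lambda,\lambda)).\tag{2.3}$$

Put $N(V):=\|D^{-a}VD^{-b}\|_p$, and let $\Delta$ be the convex hull of $(0,0,0)$, $(1,a,b)$ and $(1,b,a)$. For bounded self-adjoint $V$,
$$\|D^{-\alpha}VD^{-\beta}\|_{p/\theta}\le\|V\|^{1-\theta}N(V)^\theta\qquad\big((\theta,\alpha,\beta)\in\Delta\big).\tag{2.4}$$
Indeed, this holds at the three vertices, and imaginary powers of $D$ are unitary. Two applications of the three lines theorem for Schatten norms [18, Chapter 2] give the general case.

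### 2.2 The critical exponent

For $x,y\ge0$ put
$$\varphi(x,y):=\max_{(\theta,\alpha,\beta)\in\Delta}(\theta-\alpha x-\beta y)=\big(1-a\max(x,y)-b\min(x,y)\big)_+.$$
A *chain of length $k$* is a tuple $x=(x_0,\dots,x_k)\in[0,\infty)^{k+1}$. Its *cost* is
$$E(x):=\sum_{i=0}^kx_i+\sum_{i=1}^k\varphi(x_{i-1},x_i).$$

**Lemma 2.1.** *The minimal cost of a chain of length $n$ with at least one zero entry is $p_n$.*

*Proof.* We first reduce to chains with entries in $\{0,1/m,1/a\}$. Let $a>0$. Lowering entries that exceed $1/a$ to $1/a$ does not increase the cost, so assume there are none. For $s\in(0,1/m)$ put $s^*:=(1-bs)/a$ and
$$x^{(s)}:=\begin{cases}0,&x\le s,\\ 1/m,&s<x<s^*,\\ 1/a,&x\ge s^*.\end{cases}$$
This rounding is monotone, and the mean of $x^{(s)}$ over $s$ equals $x$ for $x\in[0,1/a]$.

Let $x\ge y$. By considering the cases $y\le s$ and $y>s$, one sees that each of the inequalities $ax+by\le1$ and $ax+by\ge1$ survives rounding. So $\varphi(x,y)$ is the mean of $\varphi(x^{(s)},y^{(s)})$, and the cost of a chain is the mean of the costs of its roundings. Zero entries are preserved, so the reduction follows. For $a=0$, lower the entries to at most $1/m$ and take $s^*=\infty$. Then only the values $0$ and $1/m$ occur.

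Cut a rounded chain at its zeros. The cost is the sum of the costs of the pieces. Each nonzero entry costs at least $1/m$. Next to a zero there is an extra cost, namely $\varphi(0,1/m)=b/m$ if the entry is $1/m$, and $1/a-1/m=b/(am)$ if it is $1/a$. The smaller of these is $\kappa/m$. There are therefore four kinds of pieces:

- $(0,0)$, of cost $1$;
- $(0,1/a,0)$, of cost $1/a$;
- a piece of length $k$ with one zero endpoint, of cost at least $(k+\kappa)/m$;
- any other piece of length $k$ with two zero endpoints, of cost at least $(k-1+2\kappa)/m$.

If $m\le1$, then $a\le\frac12$ and $2\kappa\ge m$. Every piece then costs at least its length, and $E\ge n$.

If $m>1$, then $2\kappa\ge1$ and $1/a\ge2/m$, so every piece of length $k$ costs at least $k/m$. If a piece of the third or fourth kind occurs, $E$ is at least the third or fourth entry of (1.3), respectively. Otherwise $E$ is at least the minimum of the first two entries. Thus $E\ge p_n$.

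Conversely, the first three entries of (1.3) are the costs of the following chains: the zero chain; the chain $(0,1/a,0,\dots,1/a,0)$, with an extra zero if $n$ is odd; and $(0,y,1/m,\dots,1/m)$, where $y=1/m$ for $a\le1$ and $y=1/a$ for $a>1$. The fourth entry can be smaller than all the others only if $\kappa=b<1$ and $n\ge2$. It is then the cost of $(0,1/m,\dots,1/m,0)$. ∎

For $\nu\in\{1,2\}$ and $k\ge1$, let $c_\nu(k)$ be the infimum of the costs of chains of length at least $k$ with at least $\nu$ zero endpoints. Put $c_1(0):=0$. Then $c_\nu$ is nondecreasing, and $c_\nu(k)\ge p_1>0$ for $k\ge1$. If $k_0,k_{r+1}\ge0$ and $k_1,\dots,k_r\ge1$ add up to $n$, then
$$c_1(k_0)+c_2(k_1)+\dots+c_2(k_r)+c_1(k_{r+1})\ge p_n.\tag{2.5}$$
To see this, concatenate the chains at their zero endpoints, keep $n+1$ consecutive entries that include a zero, and apply Lemma 2.1.

A *plan of length $k$* is a family $(\theta_i,\alpha_i,\beta_i)\in\Delta$, $i=1,\dots,k$. Its *value* is $\sigma:=\sum\theta_i$, and its *loads* are
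$$r_0:=\alpha_1,\qquad r_i:=\beta_i+\alpha_{i+1}\quad(0<i<k),\qquad r_k:=\beta_k.$$
Note that $\sum r_i=m\sigma$ and $r_0,r_k\le b$.

**Lemma 2.2.** *Let $k\ge1$ and $\sigma>0$.*

*(i) If $\sigma\le c_1(k)$, there is a plan of length $k$ and value $\sigma$ with $r_1,\dots,r_k\le1$.*

*(ii) If $\sigma\le c_2(k)$, there is a plan of length $k$ and value $\sigma$ with $r_1,\dots,r_{k-1}\le1$ and $\theta_1,\theta_k,r_0,r_k>0$.*

*Proof.* The cost $E(x)$ is the maximum over all plans of $\sum\theta_i+\sum x_i(1-r_i)$. Let $I=\{0\}$ in case (i) and $I=\{0,k\}$ in case (ii). By the minimax theorem, the minimal cost of a chain of length $k$ vanishing on $I$ equals the maximal value of a plan with $r_i\le1$ for all $i\notin I$. Plans can be scaled down. So only the positivity in (ii) remains, and it suffices to achieve it with value at least $\sigma$.

For $k=1$ take $(1,m/2,m/2)$. Let $k\ge2$, and suppose that $\theta_1=0$. If also $\theta_2=0$, replace the first triple by a small positive multiple of $(1,b,a)$. If $\theta_2>0$, replace the first triple by $\frac12\theta_2(1,b,a)$ and halve the second. This does not increase $r_1$, since $\alpha_2\ge a\theta_2$. In both cases the constraints are kept and the value does not decrease.

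Symmetrically we obtain a plan with $\theta_k>0$, and the average of the two plans has $\theta_1,\theta_k>0$. Finally replace its first triple by $\theta_1(1,b,a)$ and its last by $\theta_k(1,a,b)$. This increases no inner load and makes $r_0$ and $r_k$ positive. ∎

### 2.3 Schatten estimates for blocks

Let $\mathcal V$ be the set of self-adjoint $V$ with $\|V\|\le2$ and $N(V)<\infty$. We say that $V_j\to V$ in $\mathcal V$ if $V_j\to V$ strongly and $N(V_j-V)\to0$. Continuity on $\mathcal V$ means sequential continuity.

Every $V\in\mathcal V$ is a limit in $\mathcal V$ of finite rank operators of norm at most $\|V\|$. Indeed, as in [13], the compressions of $V$ to the spectral subspaces $\{|H|\le j\}$ lie in $\mathcal S^p$ and converge to $V$ in $\mathcal V$. Each of them is an $\mathcal S^p$-limit of its own finite rank spectral truncations.

Fix $J:=\lceil p\max(1,b)\rceil$ and $M:=2J\lceil b+1\rceil$. For $\lambda\ge1$, $t\in[0,1]$ and $V\in\mathcal V$, put
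$$u(x):=x/\lambda-\mathrm i,\qquad Z:=u(H+tV)^{-1},\qquad Z_0:=u(H)^{-1}.$$
The operators $Z$, $Z^*$ and $e^{\mathrm iy(H+tV)}$ are contractions. They depend strongly continuously on $(t,V)$, by the resolvent identity and Duhamel's formula.

A *block of length $k\ge1$* is a product
$$X=Z^{l_0}V_1Z^{l_1}\cdots V_kZ^{l_k},\qquad V_i\in\mathcal V,\quad1\le l_i\le2M.$$
It *has $\nu$ anchors* if at least $\nu$ of the two exponents $l_0,l_k$ equal $M$. We regard $Z^M$ as a block of length $0$ with one anchor.

**Lemma 2.3.** *Let $X$ be a block of length $k\in\{1,\dots,n\}$ with $\nu\in\{1,2\}$ anchors. Let $0<\sigma\le\min(p,c_\nu(k))$ and $q:=p/\sigma$. Let $N$ be an upper bound for $N(V),N(V_1),\dots,N(V_k)$. Then the following hold, with $C$ independent of $\lambda$ and $t$.*

*(i) We have $\|X\|_q\le C(\lambda^mN)^\sigma$. For fixed $\lambda$, the operator $X\in\mathcal S^q$ depends continuously on $(t,V,V_1,\dots,V_k)$.*

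*(ii) If $\nu=2$, then*
$$\sum_{\lambda\in\{1,2,4,\dots\}}\big(\lambda^{-m\sigma}\|X\|_q\big)^q\le CN^p.$$

*Proof. Step 1: products of unperturbed resolvents.* Consider $X^0=Z_0^{l_0}V_1\cdots V_kZ_0^{l_k}$ and a plan of value $\sigma$. Put $K_i:=D^{-\alpha_i}V_iD^{-\beta_i}$. Then
$$X^0=\lambda^{m\sigma}\,\psi_0(H)K_1\psi_1(H)\cdots K_k\psi_k(H),\qquad \psi_i(x):=\Big(\frac{1+|x|}\lambda\Big)^{r_i}u(x)^{-l_i}.\tag{2.6}$$
If $r_i\le l_i$ for all $i$, then $|\psi_i|\le2^{r_i/2}$. In that case (2.4), Hölder's inequality and (F3) give both assertions of (i) for $X^0$. We use this in two situations.

(A) By Lemma 2.2 and reflection, (i) holds for every such product of length at least $k$ whose exponents are all positive and which has an exponent at least $b$ at $\nu$ of its two ends.

(B) Let $\theta:=\sigma/J\le\min(1,1/b)$. The plan $\theta(1,a,b)$ gives $\|Z_0VZ_0\|_{p/\theta}\le C(\lambda^mN)^\theta$, together with continuity. So (i) holds for every product of factors $Z,Z_0,V,V_i$ that contains $J$ disjoint factors $Z_0VZ_0$.

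*Step 2: perturbed resolvents.* In $X$, substitute for every $Z$ the expansion
$$Z=\sum_{j<2J}(-t/\lambda)^jZ_0(VZ_0)^j+(-t/\lambda)^{2J}(Z_0V)^{2J}Z.$$
This writes $X$ as $X^0$ plus a fixed finite number of products, each with a coefficient of modulus at most $1/\lambda$. A product that uses the last term of the expansion falls under (B).

In any other product, an anchor $Z^M$ has become $Z_0^{e_0}VZ_0^{e_1}\cdots VZ_0^{e_j}$, where $e_i\ge1$ and $\sum e_i=M+j$. If $j\ge2J$, then (B) applies. If $j<2J$, then some $e_i$ is at least $M/(2J)>b$. When the latter happens at all $\nu$ anchors, the product contains a factor of type (A). This proves (i), and also
$$\lambda^{-m\sigma}\|X-X^0\|_q\le C\lambda^{-1}N^\sigma.$$
It remains to prove (ii) for $X^0$.

*Step 3: summation over scales.* Use (2.6) with the plan from Lemma 2.2(ii), and write $\psi_{i,j}$ for $\psi_i(H)$ at $\lambda=2^j$, $j\ge0$. For $j\in\mathbb Z$, let $P_j$ be the spectral projection of $D$ for $[2^j,2^{j+1})$. We claim that, for some $\delta>0$,
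$$\psi_{i,j}=\chi_i^-\sum_{s<0}P_{j+s}+\chi_i^+\sum_{s\ge0}P_{j+s}+e_{i,j},\qquad\|e_{i,j}P_{j+s}\|\le C2^{-\delta|s|}.\tag{2.7}$$
Here all operators are functions of $H$, and the $\chi_i^\pm$ are bounded and independent of $j$. There are three cases.

- If $0<r_i<l_i$, take $\chi_i^\pm=0$. This case includes $i=0$ and $i=k$.
- If $r_i=0$, take $\chi_i^-=\mathrm i^{l_i}$ and $\chi_i^+=0$, and use $|u(x)^{-l_i}-\mathrm i^{l_i}|\le l_i|x|/\lambda$.
- If $r_i=l_i=1$, then $\psi_i(x)=(1+|x|)/(x-\mathrm i\lambda)$. Take $\chi_i^-=0$ and $\chi_i^+=\operatorname{sgn}H$.

For $s\in\mathbb Z$ define $\Theta_{i,s}(Y):=\sum_{j\ge0}\psi_{i,j}YP_{j+s}$. The first two terms of (2.7) contribute triangular truncations, modified by at most $|s|+1$ block diagonals. The last term contributes a geometrically convergent series of block diagonals. By (F4), $\Theta_{i,s}$ has norm at most $C(1+|s|)$ on every Schatten class with exponent in $(1,\infty)$.

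Put $Y_k^s:=K_k$, and $Y_i^s:=K_i\,\Theta_{i,s}(Y^s_{i+1})$ for $i=k-1,\dots,1$. Here $\Theta_{i,s}$ is applied with the exponent $p/(\theta_{i+1}+\dots+\theta_k)$. This lies in $(1,\infty)$ because $\theta_1,\theta_k>0$ and $\sigma\le p$. Hence
$$\|Y_1^s\|_q\le C(1+|s|)^{k-1}N^\sigma,\qquad Y_1^sP_{j+s}=K_1\psi_{1,j}K_2\cdots\psi_{k-1,j}K_kP_{j+s}\quad(j\ge0).$$
For $\lambda=2^j$, (2.6) and (2.7) now give
$$\lambda^{-m\sigma}\|X^0\|_q\le C\sum_{s,s'\in\mathbb Z}2^{-\delta(|s|+|s'|)}\|P_{j+s'}Y_1^sP_{j+s}\|_q.$$
Take the $\ell^q$-norm in $j$ and apply (F4). The result is at most $CN^\sigma$, which proves (ii). ∎

### 2.4 Change of variables

The next lemma iterates the identity of [12, Theorem 1.4.1(i)]. Compare [12, Proposition 1.3.2] and [14].

**Lemma 2.4.** *For $k\ge0$ and $h\in C_c^{k+1}$, the operator $T^{H+tV}_{h^{[k]}}(V,\dots,V)$ is a finite sum of terms*
$$\pm\lambda^{r-k}X_0\,T^{H+tV}_{(hu^l)^{[r]}}(X_1,\dots,X_r)\,X_{r+1},\qquad0\le r\le k,\quad l\ge0.\tag{2.8}$$
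*Here $X_0,\dots,X_{r+1}$ are blocks in $V$ of total length $k$. The blocks $X_0,X_{r+1}$ have one anchor, and the others have positive length and two anchors. The list of terms depends only on $k$ and $M$.*

*Proof.* Applying the Leibniz rule for divided differences $2M$ times gives
$$h^{[k]}(x_0,\dots,x_k)=\frac{(hu^{2M})^{[k]}(x_0,\dots,x_k)}{u(x_j)^{2M}}-\frac1\lambda\sum_{l=1}^{2M}\frac{(hu^{l-1})^{[k-1]}(x_0,\dots,\widehat{x_j},\dots,x_k)}{u(x_j)^{l}},$$
where the sum is absent for $k=0$. Apply this to each variable in turn.

In every resulting term, each variable either stays in the divided difference and carries $u^{-2M}$, or leaves it and carries $-\lambda^{-1}u^{-l}$ with $1\le l\le2M$. At least one variable stays. A multiple operator integral depends only on its symbol, so the identity passes to operators. Splitting $Z^{2M}=Z^MZ^M$ at each variable that stays gives (2.8). ∎

We shall combine this lemma with the elementary bound
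$$\|(hu^l)^{(r)}\|_\infty\le C\lambda^{k-r}\|h^{(k)}\|_\infty\qquad\big(h\in C_c^k(-\lambda,\lambda),\ r\le k\big).\tag{2.9}$$

## 3 Existence of the spectral shift function

**Theorem 3.1.** *Let $n\in\mathbb N$, $0\le a\le b$, $b>0$, $1\le p<\infty$ and $\gamma=(a+b)p$.*

*If $p>p_n(a,b)$, there exist a pair of class $(a,b,p)$ and $f\in C_c^\infty$ such that $R_{n,H,f}(V)\notin\mathcal S^1$.*

*If $p\le p_n(a,b)$, every pair $(H,V)$ of class $(a,b,p)$ has a spectral shift function $\eta_n$ of order $n$. In that case, fix $\rho>0$ with $\rho\ge\|V\|$ and put*
$$Q:=\rho^{n-p}\big\|(\rho+|H|)^{-a}V(\rho+|H|)^{-b}\big\|_p^p.$$
*Then the following assertions hold.*

*(i) If $\gamma\notin\{1,\dots,n-1\}$, one can choose $\eta_n$ such that*
$$\int_{\mathbb R}\frac{|\eta_n(x)|}{(\rho+|x|)^\gamma}\,dx\le CQ.$$

*(ii) If $\gamma\in\{1,\dots,n-1\}$, one can choose $\eta_n$ such that, for all $\epsilon>0$,*
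$$\int_{\mathbb R}\frac{|\eta_n(x)|}{(\rho+|x|)^\gamma\log^{1+\epsilon}(e+|x|/\rho)}\,dx\le C(1+\epsilon^{-1})Q.$$
*If $H$ is semibounded, there is also a choice with $\eta_n\in L^1((1+|x|)^{-\gamma}dx)$.*

*(iii) Both assertions in (1.1) hold for every $f\in C^{n+1}$ such that, for some $s>\max(0,\gamma-n)$, we have $f^{(k)}(x)=O(|x|^{-k-s})$ as $|x|\to\infty$ for $k=0,\dots,n+1$.*

*(iv) The weights are optimal for the class $(a,b,p)$. The weight $(1+|x|)^{-\gamma}$ cannot be multiplied by any function tending to infinity, and in (ii) finiteness of the integral fails for $\epsilon=0$.*

The proof has four steps. We show that the remainder is trace class, represent its trace by a measure at each scale, prove that this measure is absolutely continuous, and construct the counterexamples. In §§3.1–3.3 we assume that $p\le p_n$, $\|V\|\le1$ and $N:=N(V)<\infty$. We also fix finite rank operators $V_k\to V$ in $\mathcal V$ with $\|V_k\|\le1$.

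### 3.1 Trace class property of the remainder

**Proposition 3.2.** *For $\lambda\ge1$ and $f\in C_c^{n+1}(-\lambda,\lambda)$,*
$$\|R_{n,H,f}(V)\|_1\le C\lambda^{\gamma+1}N^p\|f^{(n+1)}\|_\infty.\tag{3.1}$$
*Moreover, $R_{n,H,f}(V_k)\to R_{n,H,f}(V)$ in $\mathcal S^1$.*

*Proof.* Apply Lemma 2.4 to the integrand of (2.2), and consider one term. By (2.5), the numbers $c_\nu(\text{length})$ attached to its blocks have sum at least $p$. Scale them down proportionally to numbers $\sigma_i$ with sum $p$. Blocks of positive length have $\sigma_i>0$, and blocks of length zero are contractions.

By (2.1), Hölder's inequality and Lemma 2.3(i), the term has trace norm at most
$$C\lambda^{r-n}\big\|\widehat{(fu^l)^{(r)}}\big\|_1(\lambda^mN)^p.$$
By (2.3) and (2.9), this is bounded by the right-hand side of (3.1). The term is continuous in $(t,V)$ with values in $\mathcal S^1$, by Lemma 2.3(i), (F3) and dominated convergence in (2.1). Integration over $t$ gives both claims. ∎

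### 3.2 Existence of the spectral shift measure

We extend the trace from derivatives $f'$ to all test functions. This extension is the reason that $\gamma=n$ is not an exceptional value in Theorem 3.1.

**Proposition 3.3.** *There is a linear functional $\ell$ on $C_c^\infty$ with $\operatorname{Tr}R_{n,H,f}(V)=\ell(f')$ for all $f\in C_c^\infty$. Moreover, there are $d_j\ge0$ with $\sum_{j\ge0}d_j\le CN^p$ such that*
$$|\ell(g)|\le2^{j\gamma}d_j\|g^{(n-1)}\|_\infty\qquad\big(g\in C_c^\infty(-2^j,2^j)\big).\tag{3.2}$$

*Proof.* For $W\in\mathcal V$ of finite rank, put
$$\ell_{V,W}(g):=\int_0^1(1-t)^{n-1}\operatorname{Tr}\big(T^{H+tV}_{g^{[n-1]}}(V,\dots,V)\,W\big)\,dt.\tag{3.3}$$
Apply Lemma 2.4, and use cyclicity of the trace to join the two outer blocks through $W$. The trace in (3.3) becomes a finite sum of terms
$$\pm\lambda^{r-n}\operatorname{Tr}\big(T^{H+tV}_{(gu^l)^{[r-1]}}(X_1,\dots,X_{r-1})X_r\big),\qquad1\le r\le n.\tag{3.4}$$
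Now all blocks have two anchors, their lengths $k_i\ge1$ add up to $n$, and $W$ occurs once, in $X_r$. Put $\sigma_i:=p\,c_2(k_i)/\sum_jc_2(k_j)$. By (2.5), $0<\sigma_i\le c_2(k_i)$.

As in Proposition 3.2, the terms (3.4) are defined and continuous for all $(t,V,W)\in[0,1]\times\mathcal V^2$. They extend $\ell_{V,W}(g)$ continuously to $\mathcal V^2$. The extension is linear in $W$, and it is independent of $\lambda$ by density. We put $\ell:=\ell_{V,V}$.

For $W$ of finite rank and any self-adjoint $A$,
$$n\operatorname{Tr}T^A_{f^{[n]}}(W,\dots,W)=\operatorname{Tr}\big(T^A_{(f')^{[n-1]}}(W,\dots,W)W\big).$$
Indeed, merging the outer exponentials in (2.1) gives an integral over the $(n-1)$-simplex with an extra factor $s_0$, which cyclic symmetry replaces by $1/n$. Hence $\operatorname{Tr}R_{n,H,f}(V_k)=\ell_{V_k,V_k}(f')$. Letting $k\to\infty$ and using Proposition 3.2 gives the first claim.

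Let $\lambda=2^j$ and $g\in C_c^\infty(-\lambda,\lambda)$. By (F2) and (2.9), the modulus of (3.4) is at most
$$C\lambda^\gamma\|g^{(n-1)}\|_\infty\prod_{i=1}^r\lambda^{-m\sigma_i}\|X_i\|_{p/\sigma_i}.$$
For $W=V$, the sum over $j$ of the last product is at most $CN^p$, uniformly in $t$. This follows from Lemma 2.3(ii) and Hölder's inequality for sequences with exponents $p/\sigma_i$. Summing over the terms and integrating over $t$ gives (3.2). ∎

### 3.3 Absolute continuity of the spectral shift measure

Let $\mathcal P$ be the space of polynomials of degree at most $n-2$, with $\mathcal P=\{0\}$ for $n=1$.

**Proposition 3.4.** *There exist $\eta\in L^1_{\rm loc}$ and $\pi_j\in\mathcal P$ such that $\ell(g)=\int g^{(n-1)}\eta\,dx$ for all $g\in C_c^\infty$, and*
$$\int_{-2^j}^{2^j}|\eta-\pi_j|\,dx\le2^{j\gamma}d_j\qquad(j\ge0).\tag{3.5}$$

*Proof.* Fix $\lambda=2^j$. By (3.2) and the Hahn–Banach theorem, there is a measure $\mu_j$ on $(-\lambda,\lambda)$, of total variation at most $2^{j\gamma}d_j$, with $\ell(g)=\int g^{(n-1)}d\mu_j$ for $g\in C_c^\infty(-\lambda,\lambda)$. Two measures that represent $\ell$ in this way on an interval differ by a density in $\mathcal P$. It therefore suffices to show that $\mu_j$ is absolutely continuous. The densities can then be glued after adding elements of $\mathcal P$.

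Let $n=1$. By Proposition 3.2 and Theorem 4.1(i), whose proof is independent of this section, $\ell(f')=\int f'\xi\,dx$ for some $\xi\in L^1_{\rm loc}$. So $d\mu_j-\xi\,dx$ is a multiple of Lebesgue measure.

Let $n\ge2$, and write $\ell=\ell_{V,V-V_k}+\ell_{V,V_k}$. In the rest of this proof, constants may depend on $\lambda$ and $V$. In $\ell_{V,V-V_k}(g)$, the terms (3.4) with $r<n$ are bounded by $C\|g^{(n-2)}\|_\infty\le C\|g^{(n-1)}\|_2$. The term with $r=n$ is bounded by $\epsilon_k\|g^{(n-1)}\|_\infty$, where
$$\epsilon_k:=C\sup_{t\in[0,1]}\|Z^M(V-V_k)Z^M\|_n.$$
By Lemma 2.3(i) and compactness of $[0,1]$, we have $\epsilon_k\to0$.

Next put $G(t):=\operatorname{Tr}(g(H+tV)V_k)$. By (3.3) and (F1),
$$\ell_{V,V_k}(g)=\frac1{(n-1)!}\int_0^1(1-t)^{n-1}G^{(n-1)}(t)\,dt.$$
One integration by parts, followed by (2.1) and (2.3), bounds this by
$$C\sup_t|G^{(n-2)}(t)|\le C\|V_k\|_1\|g^{(n-1)}\|_2.$$

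Altogether, $|\ell(g)|\le\epsilon_k\|g^{(n-1)}\|_\infty+C_k\|g^{(n-1)}\|_2$. By the Hahn–Banach theorem, $\ell$ is represented on $(-\lambda,\lambda)$ by the sum of an $L^2$ density and a measure of total variation at most $\epsilon_k$. So the singular part of $\mu_j$ has total variation at most $\epsilon_k$ for every $k$, and it vanishes. ∎

### 3.4 Optimality

**Proposition 3.5.** *If $p>p_n$, there exist a pair of class $(a,b,p)$ and $f\in C_c^\infty$ with $R_{n,H,f}(V)\notin\mathcal S^1$.*

*Proof.* By Lemma 2.1 there is a chain $(x_0,\dots,x_n)$ of cost $p_n$ with $r\ge1$ zero entries. For $\tau>1$, put $H_\tau:=\operatorname{diag}(\tau^{x_0}-1,\dots,\tau^{x_n}-1)$. Let $V_\tau$ be the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $v_i:=\tau^{-\varphi(x_{i-1},x_i)}$. Then $\|V_\tau\|\le2$. By the definition of $\varphi$, every entry of $(1+H_\tau)^{-a}V_\tau(1+H_\tau)^{-b}$ is at most $1/\tau$.

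Choose $f\in C_c^\infty$ with $f(x)=x^{r-1}$ on $[-3,3]$. The $(0,n)$ entry of $T^{H_\tau}_{f^{[k]}}(V_\tau,\dots,V_\tau)$ vanishes for $k<n$. Replacing $f$ by its interpolation polynomial at the eigenvalues $\mu_0,\dots,\mu_n$ of $H_\tau+V_\tau$, we obtain
$$R_{n,H_\tau,f}(V_\tau)_{0n}=f(H_\tau+V_\tau)_{0n}=v_1\cdots v_n\,f^{[n]}(\mu_0,\dots,\mu_n).$$
Label the eigenvalues so that $|\mu_i-(\tau^{x_i}-1)|\le2$. As $\tau\to\infty$,
$$f^{[n]}(\mu_0,\dots,\mu_n)=\frac1{2\pi\mathrm i}\oint_{|z|=3}\frac{z^{r-1}\,dz}{\prod_i(z-\mu_i)}=(1+o(1))\prod_{x_i>0}\big(-\tau^{-x_i}\big).$$
Hence $\|R_{n,H_\tau,f}(V_\tau)\|_1\ge\frac12\tau^{-p_n}$ for large $\tau$.

Let $(H,V)$ be the direct sum of $\lceil\tau^{p_n}\rceil$ copies of $(H_\tau,V_\tau)$ over $\tau=2,4,8,\dots$. Then $N(V)^p\le C\sum_\tau\tau^{p_n-p}<\infty$, whereas the remainder is not trace class. ∎

**Proposition 3.6.** *(i) Let $\omega\ge0$ be measurable, with $\omega(x)\to\infty$ as $x\to+\infty$. There is a pair of class $(a,b,p)$ for which every spectral shift function of order $n$ satisfies*
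$$\int\frac{|\eta_n(x)|\,\omega(x)}{(1+|x|)^{\gamma}}\,dx=\infty.$$

*(ii) Let $\gamma\in\{1,\dots,n-1\}$. There is a pair of class $(a,b,p)$ for which every spectral shift function of order $n$ satisfies*
$$\int\frac{|\eta_n(x)|}{(1+|x|)^\gamma\log(e+|x|)}\,dx=\infty.$$

*Proof.* In both cases we take the direct sum over $j\ge1$ of $N_j:=\lceil j^{-2}\Lambda_j^\gamma\rceil$ copies of $(\Lambda_jA,B)$. Here $A,B$ are fixed Hermitian matrices, $A$ is invertible, and $\Lambda_j^\gamma\ge j^2$. Such a pair is of class $(a,b,p)$, since $\sum_jN_j\Lambda_j^{-\gamma}<\infty$.

(i) Take $A=B=1$, and choose $\Lambda_j$ with $\Lambda_{j+1}>\Lambda_j+2$ and $\omega\ge j^2$ on $[\Lambda_j,\infty)$. Let $F\in C_c^\infty(0,2)$ satisfy $F(1)=1$. For $f=F(\cdot-\Lambda_j)$, the trace in (1.1) equals $N_j$. So $\int_{\Lambda_j}^{\Lambda_j+2}|\eta_n|\,dx\ge N_j/\|F^{(n)}\|_\infty$, and the claim follows by summing over $j$.

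(ii) For $s\in(0,\frac12)$ and $\beta\in(0,1)$, let
$$A=\begin{pmatrix}s+1&0\\0&s-1\end{pmatrix},\qquad B=\begin{pmatrix}\beta&\sqrt{1-\beta^2}\\ \sqrt{1-\beta^2}&-\beta\end{pmatrix}.$$
For small $t$, the only positive eigenvalue of $A+tB$ is $\mu(t)=s+\sqrt{1+2\beta t+t^2}$. The coefficient of $t^n$ in the square root is a polynomial in $\beta$ with leading coefficient $2^n\binom{1/2}{n}\ne0$. Fix $\beta$ outside its zero set. The coefficient $c$ of $t^n$ in $\mu(t)^{n-\gamma}$ is then a polynomial in $s$ with a nonzero coefficient at $s^{n-\gamma-1}$. Fix $s$ such that $c\neq0$.

Define $\Lambda_j$ by $\log\log\Lambda_j=4^j$. Take $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$, and put
$$f_j(x):=x^{n-\gamma}\chi(4^{-j}\log\log x)\quad(x>e),$$
extended by zero. For large $j$, only the positive eigenvalues of the $j$-th summands contribute to the remainder. Thus
$$\operatorname{Tr}R_{n,H,f_j}(V)=N_j\Lambda_j^{n-\gamma}\big(c\Lambda_j^{-n}+O(\Lambda_j^{-n-1})\big)=(c+o(1))j^{-2}.$$
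On the other hand, the $n$-th derivative of $x^{n-\gamma}$ vanishes, so $|f_j^{(n)}(x)|\le C4^{-j}x^{-\gamma}/\log x$. If the integral in (ii) were finite, the trace would be $O(4^{-j})$. This is a contradiction. ∎

### 3.5 Proof of the main result

*Proof of Theorem 3.1.* The negative assertions are Propositions 3.5 and 3.6. Let $p\le p_n$. If $\tilde\eta$ is a spectral shift function of $(H/\rho,V/\rho)$, then $\rho^{n-1}\tilde\eta(x/\rho)$ is one of $(H,V)$. So we may assume that $\rho=1$ and $Q=N^p$.

Take $\eta$ and $\pi_j(x)=\sum_{k=0}^{n-2}\pi_{j,k}x^k$ from Proposition 3.4. We compare consecutive polynomials, as in the theory of Campanato spaces. By (3.5), scaling, and equivalence of norms on $\mathcal P$,
$$|\pi_{j+1,k}-\pi_{j,k}|\le C2^{j(\gamma-k-1)}(d_j+d_{j+1}).$$
Let $\pi\in\mathcal P$ have $k$-th coefficient $\lim_j\pi_{j,k}$ if $k+1>\gamma$, and $\pi_{0,k}$ otherwise. Put $\eta_n:=\operatorname{Re}(\eta-\pi)$. The trace in (1.1) is real for real $f$, so $\eta_n$ is a spectral shift function. By telescoping,
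$$2^{-j\gamma}\int_{-2^j}^{2^j}|\eta_n|\,dx\le d_j+C\sum_{k=0}^{n-2}\sum_{i\ge0}2^{-|k+1-\gamma|\,|i-j|}(d_i+d_{i+1}).\tag{3.6}$$
If $\gamma\notin\{1,\dots,n-1\}$, the sum of the right-hand side over $j$ is at most $CN^p$. This proves (i). For every $\gamma$, the right-hand side is at most $CN^p$ for each $j$. Multiplying by $(1+j)^{-1-\epsilon}$ and summing proves the estimate in (ii) for $\epsilon\le1$, and hence for all $\epsilon>0$.

Suppose that $H$ is bounded below, the other case being symmetric. By (3.3) and approximation, $\ell(g)=0$ if $g$ is supported far enough to the left. After subtracting a common element of $\mathcal P$ from $\eta$ and the $\pi_j$, we may therefore assume that $\eta$ vanishes near $-\infty$. For large $j$, (3.5) then gives
$$\int_{-2^j}^{2^j}|\pi_j|\,dx\le C\int_{-2^j}^{-2^{j-1}}|\pi_j|\,dx\le C2^{j\gamma}d_j.$$
Using (3.5) once more, we get $\operatorname{Re}\eta\in L^1((1+|x|)^{-\gamma}dx)$. This completes (ii).

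For (iii), note first that (1.1) extends to $C_c^{n+1}$ by mollification and (3.1). Given $f$ as in (iii), a smooth dyadic partition of unity gives $f=\sum_{j\ge0}f_j$, where $f_j\in C_c^{n+1}(-2^{j+1},2^{j+1})$ and $\|f_j^{(k)}\|_\infty=O(2^{-j(k+s)})$ for $k\le n+1$. By (2.3), $\sum_j\|\widehat{f_j^{(k)}}\|_1<\infty$ for $k\le n$. Hence $R_{n,H,f}(V)=\sum_jR_{n,H,f_j}(V)$ in operator norm.

By (3.1) and (3.6), both $\|R_{n,H,f_j}(V)\|_1$ and $\int|f_j^{(n)}\eta_n|\,dx$ are $O(2^{j(\gamma-n-s)})$. Adding a polynomial of degree less than $n$ to $\eta_n$ changes the latter by $O(2^{-js})$. We may therefore sum (1.1) over $j$, for any choice of $\eta_n$. ∎

## 4 Spectral shift without summability assumptions

By Theorem 3.1, a class $(a,b,p)$ guarantees a spectral shift function as soon as it guarantees trace class remainders. For an individual pair, the corresponding implication depends on the order.

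**Theorem 4.1.** *(i) Let $n\in\{1,2\}$, let $H$ be self-adjoint, and let $V$ be bounded and self-adjoint. Then $(H,V)$ has a spectral shift function of order $n$ if and only if $R_{n,H,f}(V)\in\mathcal S^1$ for all $f\in C_c^\infty$.*

*(ii) For every $n\ge3$ there is a pair $(H,V)$, with $V$ bounded, such that $R_{n,H,f}(V)\in\mathcal S^1$ for all $f\in C_c^{n+1}$, but no locally finite complex measure $\mu$ satisfies $\operatorname{Tr}R_{n,H,f}(V)=\int f^{(n)}d\mu$ for all $f\in C_c^\infty$.*

We claim no novelty for $n=1$, where local existence criteria go back to Koplienko [7].

### 4.1 Orders one and two

We use two trace formulas for unitaries $U_0,U_1$ and $F\in C^\infty(\mathbb T)$, both recalled in [15, §1].

- Krein [10]: if $U_1-U_0\in\mathcal S^1$, then $F(U_1)-F(U_0)$ is trace class, with trace $\int_{\mathbb T}F'\xi_1$.
- Neidhardt [11]: if $U_1-U_0\in\mathcal S^2$, then $U_1=e^{\mathrm iA}U_0$ with $A=A^*\in\mathcal S^2$. The operator $F(U_1)-F(U_0)-\frac d{dt}F(e^{\mathrm itA}U_0)|_{t=0}$ is trace class, with trace $\int_{\mathbb T}F''\xi_2$.

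In both formulas, $\xi_i\in L^1(\mathbb T)$ is independent of $F$.

*Proof of Theorem 4.1(i).* Only sufficiency needs proof. It is enough to find an integrable density on each interval $I=(-\lambda,\lambda)$, because these can be glued modulo polynomials and replaced by their real parts.

Choose a smooth nondecreasing $\vartheta$ that equals $0$ near $-\infty$ and $2\pi$ near $+\infty$, with $\vartheta'>0$ on $\overline I$. Put $w:=e^{\mathrm i\vartheta}$ and $U_t:=w(H+tV)$. Then $w-1\in C_c^\infty$. Every $f\in C_c^\infty(I)$ has the form $F\circ w$, with $F\in C^\infty(\mathbb T)$ supported in $w(I)$.

If $n=1$, then $U_1-U_0\in\mathcal S^1$, and Krein's formula gives the result after a change of variable.

Let $n=2$. Write $R(h):=R_{2,H,h}(V)$ and $\delta(h):=h(H+V)-h(H)$. The product rule gives
$$R(\bar hh)=R(\bar h)\,h(H)+\bar h(H)\,R(h)+\delta(h)^*\delta(h).$$
With $h=w-1$, we conclude that $U_1-U_0\in\mathcal S^2$. Write $U_1=e^{\mathrm iA}U_0$ as above. Then
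$$Y:=\mathrm iAU_0-\tfrac d{dt}U_t\big|_{t=0}=R(w-1)-(e^{\mathrm iA}-1-\mathrm iA)U_0\in\mathcal S^1.$$
For $k\in\mathbb Z$, the derivative of $(e^{\mathrm itA}U_0)^k-U_t^k$ at $t=0$ is a sum of $|k|$ terms of the form $\operatorname{sgn}(k)\,U_0^rYU_0^{k-1-r}$. Summing the Fourier series of $F$, we find that the derivative of $F(e^{\mathrm itA}U_0)-F(U_t)$ at $0$ is trace class, with trace $\operatorname{Tr}(F'(U_0)Y)$. Hence
$$\operatorname{Tr}R(f)=\int_{\mathbb T}F''\xi_2+\operatorname{Tr}(F'(U_0)Y)=\int_If''\xi\,dx+\int_If'\,d\mu$$
for some $\xi\in L^1(I)$ and a finite measure $\mu$, both independent of $f$. Integrating the last term by parts completes the proof. ∎

### 4.2 Higher orders

Fix $n\ge3$, and define $v\in\mathbb R^n$ by $v_j:=\prod_{i\ne j}(j-i)^{-1}$. Then $\sum_jv_jG(j)$ is the divided difference of $G$ at $1,\dots,n$. Let $B_1$ be the $n\times n$ matrix with all entries equal to $1$, and let $B_2:=vv^*$. For $A=\operatorname{diag}(x_1,\dots,x_n)$ with $x_j=y+\epsilon j$, put
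$$\Phi_A(f):=T^A_{f^{[2]}}(B_1,B_2)+T^A_{f^{[2]}}(B_2,B_1).$$
The $(i,k)$ entry of this matrix is $(v_i+v_k)\,\epsilon^{n-1}f^{[n+1]}(x_i,x_k,x_1,\dots,x_n)$. Therefore
$$\|\Phi_A(f)\|_1\le C\epsilon^{n-1}\|f^{(n+1)}\|_\infty.\tag{4.1}$$

Fix $F\in C_c^\infty(-1,n+2)$ with $F(x)=x^{2n}$ on $[0,n+1]$. The moments $e_k:=\sum_jv_jj^k$ vanish for $k\le n-2$, and $e_{n-1}=1$. So for $f(x)=\epsilon^nF((x-y)/\epsilon)$,
$$\operatorname{Tr}\Phi_A(f)=2\epsilon^{n-2}\sum_{i+j+k=2n-2}e_je_{i+k}=2n\,\epsilon^{n-2}.\tag{4.2}$$

We now approximate $\Phi_A$ by Taylor remainders. The idea is to imitate a nonlinear perturbation by coupling to a sector of high energy. This is the Feshbach–Schur method, used in the manner of the perturbative gadgets of [6].

**Lemma 4.2.** *Let $A$ be as above, with spectrum in $(0,1)$. Let $c,\tau>0$ and $L\ge2$. There is a finite-dimensional pair $(H,V)$ with $\|V\|\le\tau$ and $\operatorname{spec}H\subseteq\operatorname{spec}A\cup\{\pm\Lambda\}$, where $\Lambda>L$, such that*
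$$\|R_{n,H,f}(V)\|_1\le c\|\Phi_A(f)\|_1+\tau\|f^{(n+1)}\|_\infty,$$
$$\big|\operatorname{Tr}R_{n,H,f}(V)-c\operatorname{Tr}\Phi_A(f)\big|\le\tau\|f^{(n+1)}\|_\infty$$
*for all $f\in C_c^{n+1}(-L,L)$.*

*Proof.* On $\mathbb C^{n-2}$, let $\Gamma$ reverse the standard basis, let $S$ be the nilpotent backward shift, and let $e$ be the first basis vector. Then $\Gamma S$ is Hermitian and $e^*(\Gamma(1-tS))^{-1}e=t^{n-3}$. For $\delta>0$ and $\Lambda>L$, put
$$H'=\begin{pmatrix}A&0\\0&-\Lambda\Gamma\end{pmatrix},\qquad W=\begin{pmatrix}\delta B_1&\sqrt\Lambda\,ve^*\\ \sqrt\Lambda\,ev^*&\Lambda\Gamma S\end{pmatrix},\qquad G=\begin{pmatrix}1&0\\0&\Lambda^{-1/2}\end{pmatrix}.$$
Then
$$G(z-H'-tW)G=\begin{pmatrix}z-A-t\delta B_1&-t\,ve^*\\-t\,ev^*&z/\Lambda+\Gamma(1-tS)\end{pmatrix}.$$
By the Schur complement formula, as $\Lambda\to\infty$,
$$(z-H'-tW)^{-1}\to(z-A-t\delta B_1-t^{n-1}B_2)^{-1}\oplus0,$$
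uniformly for $|z|=1$ and $t$ in a small complex disc.

Multiply by a polynomial in $z$, integrate over $|z|=1$, and compare the coefficients of $t^n$. Since $2(n-1)>n$, we obtain
$$\delta^{-1}T^{H'}_{f^{[n]}}(W,\dots,W)\to\Big(\Phi_A(f)+\delta^{n-1}T^A_{f^{[n]}}(B_1,\dots,B_1)\Big)\oplus0\tag{4.3}$$
for all $f\in C_c^{n+1}(-L,L)$ that agree with a polynomial near $\operatorname{spec}A$. Both sides depend linearly on the finitely many numbers $f^{(k)}(x_j)$, $k\le n$. Hence (4.3) holds uniformly for $f\in C_c^{n+1}(-L,L)$ with $\|f^{(n+1)}\|_\infty\le1$. Choose first $\delta$ and then $\Lambda$ so that, for all these $f$, the left-hand side is within $\tau/(2c)$ of $\Phi_A(f)\oplus0$ in trace norm.

For these fixed matrices, Taylor's formula gives
$$R_{n,H',f}(sW)=s^nT^{H'}_{f^{[n]}}(W,\dots,W)+O\big(s^{n+1}\|f^{(n+1)}\|_\infty\big).$$
Let $(H,V)$ be the direct sum of $k$ copies of $(H',sW)$, where $ks^n=c/\delta$. For sufficiently large $k$, this pair has the required properties. ∎

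*Proof of Theorem 4.1(ii).* Put $y_j:=2^{-j}$ and $\epsilon_j:=4^{-j}$. Choose $j_0\ge2$ so that the intervals $I_j:=y_j+\epsilon_j[-1,n+2]$, $j\ge j_0$, are disjoint subsets of $(0,1)$. Let $(H_j,V_j)$ be given by Lemma 4.2 with
$$y=y_j,\qquad\epsilon=\tau=\epsilon_j,\qquad c=\epsilon_j^{3/2-n},\qquad L=j,$$
and let $(H,V)$ be the direct sum of these pairs.

For $f\in C_c^{n+1}$ and all large $j$, (4.1) gives $\|R_{n,H_j,f}(V_j)\|_1\le C\epsilon_j^{1/2}\|f^{(n+1)}\|_\infty$. Hence $R_{n,H,f}(V)\in\mathcal S^1$.

Put $f_j(x):=\epsilon_j^nF((x-y_j)/\epsilon_j)$. These functions are supported in $(0,1)$ and satisfy $\|f_j^{(n)}\|_\infty=\|F^{(n)}\|_\infty$. For $i\ne j$, the spectra of $H_i$ and $H_i+V_i$ avoid $I_j$. Thus, by (4.2) and Lemma 4.2,
$$\operatorname{Tr}R_{n,H,f_j}(V)=2n\,\epsilon_j^{-1/2}+O(1)\to\infty.$$
This is incompatible with a representation by a locally finite measure. ∎

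## 5 Examples

Let $H$ be the free Dirac operator on $\mathbb R^d$, and let $V$ be multiplication by a Hermitian matrix potential in $L^p\cap L^\infty$, where $2\le p<\infty$. By the Kato–Seiler–Simon inequality [18, Theorem 4.1], the pair is of class $(0,b,p)$ for every $b>d/p$. Theorem 3.1 therefore provides $\eta_n$ whenever
$$n\ge p\qquad\text{and}\qquad n>d\,(1-1/p).$$
For each $\gamma>d$, it can be chosen in $L^1((1+|x|)^{-\gamma}dx)$. The same holds for $H=-\Delta$ with $d$ replaced by $d/2$.

The corresponding application in [12, §2.4] requires $n>d$ for Dirac operators and $n>d/2$ for Schrödinger operators. For bounded square integrable potentials, the range of dimensions in which the second order function is obtained thus grows from $d=1$ to $d\le3$ in the Dirac case. In the Schrödinger case it grows from $d\le3$ to $d\le7$.

## References

[1] A. B. Aleksandrov and V. V. Peller, *Functions of self-adjoint operators under relatively bounded and relatively trace class perturbations*, arXiv:2411.01901.

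[2] A. Aleksandrov, V. Peller and I. Zhukov, *Fractional relative perturbations and the maximal class of functions for the Lifshits–Krein trace formula*, arXiv:2612.12183.

[3] A. Chattopadhyay, T. D. H. van Nuland and C. Pradhan, *Differentiation, Taylor series, and all order spectral shift functions, for relatively bounded perturbations*, arXiv:2404.18422.

[4] A. Chattopadhyay and A. Skripka, *Trace formulas for relative Schatten class perturbations*, J. Funct. Anal. 274 (2018).

[5] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, Amer. Math. Soc., 1970.

[6] J. Kempe, A. Kitaev and O. Regev, *The complexity of the local Hamiltonian problem*, SIAM J. Comput. 35 (2006).

[7] L. S. Koplienko, *Local conditions for the existence of the spectral shift function*, Zap. Nauchn. Sem. LOMI 73 (1977), 102–117.

[8] L. S. Koplienko, *The trace formula for perturbations of nonnuclear type*, Sibirsk. Mat. Zh. 25 (1984).

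[9] M. G. Krein, *On a trace formula in perturbation theory*, Mat. Sbornik 33 (1953).

[10] M. G. Krein, *On perturbation determinants and a trace formula for unitary and self-adjoint operators*, Dokl. Akad. Nauk SSSR 144 (1962).

[11] H. Neidhardt, *Spectral shift function and Hilbert–Schmidt perturbation: extensions of some work of L. S. Koplienko*, Math. Nachr. 138 (1988).

[12] T. D. H. van Nuland, *C\*-algebraic results in the search for quantum gauge fields*, PhD thesis, Radboud University, 2022, arXiv:2212.06533.

[13] T. D. H. van Nuland and A. Skripka, *Spectral shift for relative Schatten class perturbations*, J. Spectr. Theory 12 (2022), arXiv:2102.00090.

[14] T. D. H. van Nuland and A. Skripka, *Higher-order spectral shift function for resolvent comparable perturbations*, arXiv:2211.03330.

[15] V. V. Peller, *An extension of the Koplienko–Neidhardt trace formulae*, J. Funct. Anal. 221 (2005), arXiv:math/0403327.

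[16] D. Potapov, A. Skripka and F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013), arXiv:0912.3056.

[17] C. Pradhan and A. Skripka, *BMV conjecture and positivity of spectral shift for relatively Schatten perturbations*, arXiv:2611.05879.

[18] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
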